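\documentclass[twoside,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\vk}{\vec k}
\newcommand{\vq}{\vec q}
\newcommand{\odd}{{\rm odd}}
\begin{document}

\title{Chiral Logarithms in the One-Nucleon Sector: An All-Order Formula for the Mass and Two-Loop Results for the Axial Form Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that, at every odd order in the pion mass, the two highest powers of the chiral logarithm in the nucleon mass are reproduced by the one-loop formula with the physical masses and pion-nucleon coupling constant. This identifies the leading logarithms of $g_{\pi N}$ through four loops. We also extend the axial form factors to ${\cal O}(q^5)$ and obtain parameter-free leading non-analytic terms for the axial radius and the Goldberger-Treiman discrepancy.
\end{abstract}
\tableofcontents

\section{Introduction}

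Chiral perturbation theory (ChPT) expands low-energy observables of QCD in momenta and quark masses \cite{Weinberg,GL}. The analytic terms of the expansion contain unknown low-energy coupling constants (LECs). The leading non-analytic terms are predictions of the theory. In the one-nucleon sector \cite{GSS}, a power counting compatible with manifest Lorentz invariance is provided by infrared renormalization \cite{BL} and by the extended on-mass-shell (EOMS) scheme \cite{Fuchs}.

Scherer's review \cite{Scherer} presents the nucleon mass through ${\cal O}(q^6)$ \cite{Schindler} and the form factors through ${\cal O}(q^4)$. It stresses the size of the two-loop term $k_5M^5\ln M$, which equals the leading non-analytic term at a pion mass of about 360 MeV. The mass and the sigma term have since been recalculated at two loops \cite{Chen,Liang,sigma}. Bijnens and Vladimirov \cite{BV} computed the terms $M^{2j+1}\ln^{j-1}M$ up to five loops and proposed an all-order formula for the even powers. For the odd powers, the closest precursor of the present work is due to McGovern and Birse \cite{MB}. They found that the $M^5$ term is absorbed when the one-loop result is written in terms of physical quantities. This relied on the vanishing of a two-loop integral, which they regarded as accidental.

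In the axial sector, $g_A$ is known at ${\cal O}(q^5)$ \cite{BM,BGGM}. The momentum dependence of the form factors has been calculated at one loop \cite{SFGS,AA}, and their three-pion spectral functions are available \cite{BKM,Kaiser,KP}. The Goldberger-Treiman discrepancy has no non-analytic term through order $M^3$ \cite{BL2}; some one-loop terms of the next order were studied for three flavors in Ref.~\cite{Goity}. To our knowledge, the non-analytic quark-mass dependence of the two-loop subtraction constants has not been determined.

Our main result extends the formula of McGovern and Birse to all orders:
\begin{equation}
\boxed{\;[m_N]_\odd=-\left[\frac{3g_{\pi N}^2M_\pi^3}{32\pi m_N^2}\sqrt{1-\frac{M_\pi^2}{4m_N^2}}\right]_\odd
+\sum_{j\ge3}M^{2j+1}P_{j-3}\!\left(\ln\frac{\mu}{M}\right).\;}
\label{main}
\end{equation}
The brackets select the odd powers of the lowest-order pion mass $M$, and $P_{j-3}$ is a polynomial of degree at most $j-3$. The coefficient of $M^{2j+1}$ in $m_N$ has degree $j-1$ in the logarithm. The first term therefore contains all leading and next-to-leading logarithms, including those involving LECs and $1/m$ corrections. To connect $g_{\pi N}$ with $g_A$ we then calculate the axial form factors at ${\cal O}(q^5)$.

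Section~\ref{frame} fixes the framework. Equation~(\ref{main}) is proved in Sec.~\ref{mass}, and the form factors are derived in Sec.~\ref{ff}. Section~\ref{appl} contains applications and a cross-check of the two results.

\section{Chiral expansion and renormalization}
\label{frame}

\subsection{Lagrangian and power counting}

We consider two flavors in the isospin limit, with pions and nucleons as degrees of freedom. The lowest-order Lagrangians are
\begin{equation}
{\cal L}_\pi^{(2)}=\frac{F^2}{4}{\rm Tr}\left[D_\mu U(D^\mu U)^\dagger+\chi U^\dagger+U\chi^\dagger\right],\quad
{\cal L}_{\pi N}^{(1)}=\bar\Psi\left(i\gamma^\mu D_\mu-m+\frac g2\gamma^\mu\gamma_5u_\mu\right)\Psi .
\end{equation}
Here $F$, $m$, and $g$ are the chiral limits of $F_\pi$, $m_N$, and $g_A$. For the higher orders we use the bases of Refs.~\cite{GSS,FMMS}. We abbreviate
\begin{equation}
M^2=2B\hat m,\qquad \Lambda=4\pi F,\qquad \lambda=\ln\frac\mu M,\qquad L=\frac{2M^2\lambda}{\Lambda^2}.
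\end{equation}

We generate the chiral expansion in the standard way, by dimensional counting \cite{GJT,Schindler}. Loop momenta of order $m$ only renormalize the LECs. In the remaining integrals all loop momenta are of order $M$ and the integrands are expanded in $1/m$, as in the heavy-baryon approach. We work in $d=3-2\epsilon$ spatial dimensions, set scaleless integrals to zero, and subtract minimally at the scale $\mu$. Passing to the infrared or EOMS scheme changes the LECs by $M$-independent amounts and does not affect Eq.~(\ref{main}). All series are formal series in $M$ and $\lambda$.

A self-energy graph with $\ell$ loops, pion-nucleon vertices of orders $D_i$, and mesonic vertices of orders $D_i'$ has the chiral order
\begin{equation}
D=2\ell+1+\sum_i(D_i-1)+\sum_i(D'_i-2).
\label{count}
\end{equation}

\subsection{Scale independence and powers of logarithms}

We use the renormalization-group argument of Refs.~\cite{Weinberg,BC,BV} in the following form. The renormalized LECs $c$ obey $\mu\,{\rm d}c/{\rm d}\mu=\sum_{i\ge1}\beta^{(i)}(c)$, where $\beta^{(i)}$ is of $i$-loop order and does not depend on $M$. For a scale-independent quantity with loop expansion $Y=\sum_\ell Y^{(\ell)}$ this gives
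\begin{equation}
\frac{\partial Y^{(\ell)}}{\partial\lambda}=-\sum_{i=1}^{\ell}\beta^{(i)}\cdot\frac{\partial Y^{(\ell-i)}}{\partial c}.
\label{rg}
\end{equation}
Equation~(\ref{rg}) holds separately for every power of $M$. Induction in $\ell$ yields
\begin{equation}
Y^{(0)}=\dots=Y^{(r-1)}=0\ \text{ for all }c
\quad\Longrightarrow\quad
\deg_\lambda Y^{(\ell)}\le\ell-r .
\label{lemma}
\end{equation}
An identity established at low loop order for \emph{arbitrary} vertices thus controls the highest logarithms at every loop order.

\section{The nucleon mass to all orders}
\label{mass}

We apply Eq.~(\ref{lemma}) to the scale-independent quantity
\begin{equation}
Y=\left[m_N+\frac{3f^2M_\pi^3}{32\pi}\sqrt{1-\frac{M_\pi^2}{4m_N^2}}\right]_\odd,\qquad f=\frac{g_{\pi N}}{m_N}.
\end{equation}
The second term is assigned one loop in addition to those contained in $f$, $M_\pi$, and $m_N$. The Lagrangian is analytic in $M^2$, so $Y^{(0)}=0$.

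\subsection{One loop with arbitrary vertices}

At one loop the mass shift is the integral of a pion propagator times the tree-level forward pion-nucleon amplitude, averaged over spin and summed over isospin. This representation is familiar from L\"uscher's finite-volume formula \cite{Luscher}. Terms of the amplitude proportional to $k^2-M_\pi^2$ cancel the propagator and leave scaleless integrals. We may therefore put the pion on its mass shell.

For any choice of vertices, the on-shell amplitude is the pseudovector Born term with coupling $f$ plus a power series in $p\cdot k$ and $M^2$. The power series produces tadpole integrals, which are even in $M$. The Born term produces the lowest-order self energy with $g/F$ replaced by $f$ \cite{GSS,Scherer},
\begin{equation}
-\frac{3f^2M_\pi^3}{16\pi^2}\sqrt{1-\frac{M_\pi^2}{4m_N^2}}\;\arccos\frac{M_\pi}{2m_N}+\text{even terms}.
\end{equation}
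At tree level $f$, $m_N$, and $M_\pi/M$ are even in $M$. Since $\arccos x-\pi/2$ is odd in $x$, only $\pi/2$ contributes to the odd part. Hence $Y^{(1)}=0$ for all LECs, and
\begin{equation}
\deg_\lambda Y^{(\ell)}\le\ell-2 .
\label{bound1}
\end{equation}

\subsection{The static theory}

By Eq.~(\ref{count}), a term of order $M^{2j+1}$ has at most $j$ loops. For $\ell\le j-1$, Eq.~(\ref{bound1}) is already the bound claimed in Eq.~(\ref{main}). The terms with $\ell=j$ involve only lowest-order vertices and no $1/m$ corrections. They belong to the \emph{static theory}, which we define as follows. The nucleon is fixed at the origin, all mesonic vertices are allowed, and all pion-nucleon vertices of odd chiral order are allowed.

Equation~(\ref{count}) shows that the static theory is closed under renormalization. Its mass shift $\delta m$ is odd in $M$, while $f$ is even, so that $Y=\delta m+3f^2M_\pi^3/(32\pi)$. It remains to prove that $Y^{(2)}=0$ in this theory for arbitrary vertices.

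Time derivatives of the nucleon field are removed by field redefinitions. Every vertex on the nucleon line is then a polynomial in $M^2$ and in the Euclidean pion momenta $k=(\omega,\vk)$, and it contains at least one pion. Parity requires the number of spatial derivatives to equal the number of pions modulo two. The total order is odd, and therefore
\begin{equation}
\text{a vertex with $N$ pions has parity $(-1)^{N+1}$ under }\omega_i\to-\omega_i .
\label{parity}
\end{equation}
A nucleon with residual energy $E$, passing under pion lines of total energy $\omega$, has the propagator $1/(i\omega-E+0^+)$. Let $\Pi(E)$ be the sum of irreducible insertions, normalized such that $\delta m=-\Pi(\delta m)$.

At one loop the pion self energy consists of tadpoles. The corrected pion propagator is thus $D(k)=Z_\pi/(k^2+M_\pi^2)$ plus a polynomial, and the polynomial gives scaleless integrals. Using $D$ as the propagator, we are left with graphs containing one or two pion lines, all ends of which lie on the nucleon line. We call their sums $\Pi_1$ and $\Pi_2$. Through two loops,
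\begin{equation}
-\delta m=(1+z)\Pi_1(0)+\Pi_2(0),\qquad z=-\Pi_1'(0),
\label{pole}
\end{equation}
and $Z=1+z$ is the one-loop wave function renormalization constant.

By Eq.~(\ref{parity}), the tadpole of the two-pion vertex vanishes, and the one-pion emission and absorption vertices $V$ and $\bar V$ are even in $\omega$. Only the delta function in the nucleon propagator then contributes:
\begin{equation}
\Pi_1(0)=\int\frac{{\rm d}\omega\,{\rm d}^dk}{(2\pi)^{d+1}}\frac{D\,\bar VV}{i\omega+0^+}
=\frac12\int\frac{{\rm d}^dk}{(2\pi)^d}\,D\,\bar VV\Big|_{\omega=0}.
\label{pi1}
\end{equation}

\subsection{Two loops with arbitrary vertices}

We label the two pion lines and orient them forward in time. The nucleon propagators do not depend on $\vk_1$ and $\vk_2$. Each spatial integration therefore yields $(\omega_i^2+M_\pi^2)^{d/2-1}$ times a polynomial whose coefficients are finite at $d=3$. Thus
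\begin{equation}
\Pi_2(0)=\frac12\int_C\frac{{\rm d}\omega_1}{2\pi}\int_C\frac{{\rm d}\omega_2}{2\pi}\,\varphi,\qquad
\varphi=\left[(\omega_1^2+M_\pi^2)(\omega_2^2+M_\pi^2)\right]^{d/2-1}\rho(\omega_1,\omega_2).
\end{equation}
The contour $C$ is the line ${\rm Im}\,\omega=-\eta$ with small $\eta>0$. The integrals converge for sufficiently negative $d$ and are continued from there. The rational function $\rho$ has three properties.
\begin{enumerate}
\item It is symmetric, and its poles lie at $\omega_1=0$, $\omega_2=0$, and $\omega_1+\omega_2=0$.
\item The last pole is simple. Two nucleon propagators under both lines would have to be separated by a vertex without pions.
\item It is odd under $(\omega_1,\omega_2)\to(-\omega_1,-\omega_2)$. A graph with $s$ vertices has four pion ends, so its numerator has parity $(-1)^{4+s}$ by Eq.~(\ref{parity}). Its $s-1$ nucleon propagators supply a factor $(-1)^{s-1}$.
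\end{enumerate}

We first move the $\omega_1$ contour to ${\rm Im}\,\omega_1=2\eta$, crossing $\omega_1=0$ and $\omega_1=-\omega_2$. We then move the $\omega_2$ contour to ${\rm Im}\,\omega_2=\eta$, crossing only $\omega_2=0$. By property 3, the resulting double integral is minus the original one. The residues are even functions of the remaining energy, so their integrals above and below the origin agree. By symmetry, the poles at $\omega_1=0$ and $\omega_2=0$ then contribute equally, and
\begin{equation}
\Pi_2(0)=\frac i2\int_C\frac{{\rm d}\omega_2}{2\pi}\,\underset{\omega_1=0}{\rm Res}\,\varphi
+\frac i4\int_C\frac{{\rm d}\omega_2}{2\pi}\,\underset{\omega_1=-\omega_2}{\rm Res}\,\varphi .
\label{res}
\end{equation}

By property 2, the second term is a linear combination, with finite coefficients, of
\begin{equation}
\int_C{\rm d}\omega\,\omega^{2i}(\omega^2+M_\pi^2)^{d-2}
=M_\pi^{2d+2i-3}\,\frac{\Gamma(i+\frac12)\,\Gamma(\frac32-i-d)}{\Gamma(2-d)},\qquad i\in\mathbb Z .
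\label{zero}
\end{equation}
At $d=3$ the numerator is finite and $1/\Gamma(-1)=0$, so this term vanishes. The zero found in Ref.~\cite{MB} is thus a general feature: in three dimensions the square roots belonging to two pions of equal mass multiply to a polynomial.

The first term of Eq.~(\ref{res}) receives contributions only from graphs in which some nucleon propagator passes under line 1 alone. Let $\Gamma$ and $\bar\Gamma$ be the irreducible one-loop corrections to $V$ and $\bar V$. After integration over $k_2$, these graphs sum to
\begin{equation}
D(k_1)\left[\frac{\bar\Gamma V+\bar V\Gamma}{i\omega_1}+\frac{\bar V\,\Pi_1(-i\omega_1)\,V}{(i\omega_1)^2}\right].
\end{equation}
Here $\Pi_1(-i\omega_1)=\Pi_1(0)+i\omega_1z+\cdots$. The constant $\Pi_1(0)$ leaves no residue, because $D\bar VV$ is even in $\omega_1$. Consequently
\begin{equation}
\Pi_2(0)=\frac12\int\frac{{\rm d}^dk}{(2\pi)^d}\,D\left[\bar\Gamma V+\bar V\Gamma+z\bar VV\right]_{\omega=0}+O(\epsilon).
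\end{equation}
Together with Eqs.~(\ref{pole}) and (\ref{pi1}), this gives to two-loop accuracy
\begin{equation}
-\delta m=\frac12\int\frac{{\rm d}^dk}{(2\pi)^d}\,
\frac{Z_\pi Z^2(\bar V+\bar\Gamma)(V+\Gamma)|_{\omega=0}}{\vk^2+M_\pi^2}+O(\epsilon).
\label{fact}
\end{equation}

No pion propagator in $\Gamma$ carries the momentum $\vk$. The numerator is therefore a polynomial in $\vk^2$ and may be evaluated at $\vk^2=-M_\pi^2$. At this point $Z\sqrt{Z_\pi}(V+\Gamma)=\frac i2f\,\vec\sigma\cdot\vk\,\tau^a$, by the definition of the physical coupling. Hence
\begin{equation}
-\delta m=-\frac38f^2M_\pi^2\int\frac{{\rm d}^dk}{(2\pi)^d}\frac1{\vk^2+M_\pi^2}+O(\epsilon)
\;\longrightarrow\;\frac{3f^2M_\pi^3}{32\pi}.
\end{equation}
The counter-term graphs are included, since Eq.~(\ref{pi1}) is exact in $d$ and holds for bare vertices. The $O(\epsilon)$ remainder is of two-loop order, so its vertices contain no poles.

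We have shown that $Y^{(0)}=Y^{(1)}=Y^{(2)}=0$ in the static theory for all LECs. Equation~(\ref{lemma}) with $r=3$ bounds the degree of its $j$-loop term by $j-3$. Together with Eq.~(\ref{bound1}) for $\ell\le j-1$, this proves Eq.~(\ref{main}).

\section{Axial form factors at ${\cal O}(q^5)$}
\label{ff}

We use the form factors $G_A$, $G_P$, and $G_{\pi N}$ of Refs.~\cite{Scherer,SFGS}. The last one is defined through the pseudoscalar density. They satisfy
\begin{equation}
2m_NG_A(Q^2)-\frac{Q^2}{2m_N}G_P(Q^2)=\frac{2M_\pi^2F_\pi}{M_\pi^2+Q^2}\,G_{\pi N}(Q^2),
\label{pcac}
\end{equation}
with $g_A=G_A(0)$ and $g_{\pi N}=G_{\pi N}(-M_\pi^2)$. It suffices to calculate $G_A$ and $G_{\pi N}$. Through relative order $q^4$ we will find
\begin{align}
\frac{G_A(Q^2)}{G_A(0)}&=1-(\rho_0+\rho_1M^2)Q^2+\rho_2Q^4
+\frac{\lambda}{\Lambda^4}\left(a_1M^2Q^2+a_2Q^4\right)+{\cal D}_A(Q^2),\label{GA}\\
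\frac{G_{\pi N}(Q^2)}{G_{\pi N}(0)}&=1-(\delta_0+\delta_1M^2)Q^2+\delta_2Q^4
+\frac{\lambda}{\Lambda^4}\left(b_1M^2Q^2+b_2Q^4\right)+{\cal D}_{\pi N}(Q^2),\label{GpiN}
\end{align}
where
\begin{align}
a_1&=g^2\left(\frac{14}9+\frac{64\pi^2}{45}\right)-\frac89,&
a_2&=\frac1{36}\left[g^2\left(1+\frac{64\pi^2}{35}\right)-1\right],\label{a}\\
b_1&=1+g^2\left(\frac{14}3+\frac{19\pi^2}{15}+\frac{\Lambda^2}{6m^2}\right),&
b_2&=\frac1{36}\left[1+g^2\left(5+\frac{68\pi^2}{35}\right)\right].\label{b}
\end{align}
The constants $\rho_i$ and $\delta_i$ do not depend on $M$. The third-order LECs $d_{22}$ and $d_{18}$ fix $\rho_0$ and $\delta_0=-2d_{18}/g$. The other four constants contain independent fifth-order LECs. Finally,
\begin{equation}
{\cal D}(Q^2)=-\frac{Q^6}{\pi G(0)}\int_{9M^2}^\infty\frac{{\rm d}t\;{\rm Im}\,G(t)}{t^3(t+Q^2)}
\end{equation}
is the dispersion integral over the known leading spectral function \cite{BKM,Kaiser}. It is homogeneous of degree four in $Q$ and $M$. Tree graphs only contribute polynomials, so our task is to determine the logarithms.

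\subsection{One-loop graphs}

Mesonic tadpoles only renormalize $F_\pi$ and $M_\pi$. In all other one-loop graphs the source, or a single pion radiated by it, attaches to the nucleon line. We expand such a graph in the loop momentum at fixed $Q^2/m^2$. The result is a series in $M$ which starts at $M^2\ln M$ and has coefficients analytic in $Q^2$. At our order only this first term can be accompanied by a factor $Q^2$. We may therefore drop all derivatives of the loop pion at the source vertex. Four types of graphs remain.

\emph{(i)} A pion joining the source vertex to a nucleon leg of velocity $v$ and spin vector $S$ gives $\int S\cdot k/[(k^2-M^2)\,v\cdot k]\propto S\cdot v=0$. This removes the Weinberg-Tomozawa, $c_1$, $c_6$, and $d_6$ vertices.

\emph{(ii)} Wave function renormalization gives the relative correction $\frac94g^2L$.

\emph{(iii)} Tadpoles give a factor independent of $Q^2$. The vertices $g$ and $d_{22}$ contain the axial source in the same combination $u^\dagger au+uau^\dagger$, and both receive the correction $L$. The direct coupling $d_{18}$ of the pseudoscalar source contains $u^\dagger pu^\dagger+upu$ and receives $L/2$.

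\emph{(iv)} A pion exchanged between the legs involves, with $v_x=xv+(1-x)v'$,
\begin{equation}
\int\frac{{\rm d}^{d+1}k}{(2\pi)^{d+1}}\frac{i\,k_\mu k_\nu}{(k^2-M^2)\,v\cdot k\;v'\cdot k}
=F^2L\int_0^1{\rm d}x\left(\frac{g_{\mu\nu}}{v_x^2}-\frac{2v_{x\mu}v_{x\nu}}{v_x^4}\right)+\text{analytic terms}.
\end{equation}
We contract this with $S'^\mu$ and $S^\nu$ in the Breit frame, where $v\cdot v'=1+Q^2/(2m^2)$, and use $\tau^b\tau^a\tau^b=-\tau^a$. A vertex with spin matrix $\Sigma$ is then corrected by
\begin{equation}
\frac{g^2L}4\left[\left(1-\frac{Q^2}{6m^2}\right)\sigma_\perp^i\Sigma\,\sigma_\perp^i+\sigma_\parallel\Sigma\,\sigma_\parallel\right],
\end{equation}
where the components refer to the direction of $\vq$. For $G_A$ we have $\Sigma=\sigma_\perp^j$, the first product vanishes, and the relative correction is $-g^2L/4$. For $G_{\pi N}$ we have $\Sigma=\sigma_\parallel$, and the correction is $-\frac14g^2L\,[1-Q^2/(3m^2)]$. Its $Q^2$-dependent part is the term $g^2\Lambda^2/(6m^2)$ in $b_1$.

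The vertices $g$ and $d_{22}$ thus acquire the same factor $1+(1+2g^2)L$, which cancels in $G_A(Q^2)/G_A(0)$. The direct coupling $d_{18}$ contributes to $G_{\pi N}(Q^2)/g_{\pi N}$ the term
\begin{equation}
2d_{18}\,(M_\pi^2+Q^2)\,\frac{M^2}{M_\pi^2}\,\frac{1+(\frac12+2g^2)L}{F_\pi f}.
\end{equation}
The one-loop logarithms are $M_\pi^2=M^2(1-L/2)$ and $F_\pi f=g[1+(1+2g^2)L]$, so they cancel here as well. No LEC beyond $g$, $F$, and $m$ therefore multiplies a logarithm in Eqs.~(\ref{GA}) and (\ref{GpiN}).

\subsection{Three-pion graphs}

The two-loop graphs are needed only in the static limit and with lowest-order vertices. If the source or a single pion delivers the momentum $\vq$ to the nucleon line, no propagator in the loops depends on $\vq$. Such graphs only renormalize $g_A$ or $g_{\pi N}$. This leaves the graphs with a three-pion cut.

We choose $U=\sqrt{1-\vec\pi^2/F^2}+i\vec\tau\cdot\vec\pi/F$, so that the pseudoscalar density is linear in $\vec\pi$. The Euclidean four-pion interaction and the mesonic axial current are
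\begin{equation}
{\cal L}_{4\pi}=\frac{(\partial_\mu\vec\pi^2)^2+M^2(\vec\pi^2)^2}{8F^2},\qquad
A_i^a=F\partial_i\pi^a+\frac{\partial_i(\pi^a\vec\pi^2)}{2F}-\frac{\vec\pi^2\partial_i\pi^a}F+\cdots .
\label{mes}
\end{equation}
The nucleon line is the time-ordered exponential of
\begin{equation}
-\int{\rm d}x_0\left[\frac g{2F}\sigma^i\tau^a\left(\partial_i\pi^a+\frac{\pi^a\partial_i\vec\pi^2}{4F^2}\right)
+\frac i{4F^2}\,\vec\tau\cdot(\vec\pi\times\partial_0\vec\pi)+\cdots\right].
\end{equation}

Consider the emission of $\pi^a(k_1)\pi^b(k_2)\pi^b(k_3)$, summed over $b$, with $k_1+k_2+k_3=q=(0,\vq)$ and $q^2=Q^2$. We write the tree amplitude as $(ig/2F^3)\,\tau^a\vec\sigma\cdot\vec R$. The contact graph contributes $2\vq-\vk_1$ to $\vec R$. The Weinberg-Tomozawa graphs contribute $\vk_3(\omega_1-\omega_2)/\omega_3+(2\leftrightarrow3)$. Adding the six orderings of three one-pion vertices, we obtain
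\begin{equation}
\vec R=\vq-2\vk_3\frac{\omega_2}{\omega_3}-2\vk_2\frac{\omega_3}{\omega_2}
-\frac{g^2}4\left(3K_2\vec W_2+3K_3\vec W_3-K_1\vec W_1\right).
\end{equation}
The index labels the pion at the middle vertex, for example
\begin{equation}
K_2=2\left[\pi^2\delta(\omega_1)\delta(\omega_3)+\frac1{\omega_1\omega_3}\right],\quad
\vec W_2=\vk_1(\vk_2\cdot\vk_3)+\vk_3(\vk_1\cdot\vk_2)-\vk_2(\vk_1\cdot\vk_3).
\end{equation}
Principal values are understood. We have omitted the totally antisymmetric product of the three momenta, which integrates to zero.

Let $\langle\cdots\rangle$ denote the two-loop integral with the three pion propagators $1/(k_i^2+M^2)$. We define
\begin{gather}
J=\langle1\rangle,\qquad H=\langle(k_1\cdot k_3)(k_2\cdot k_3)\rangle,\qquad W=\langle K_2\,\vq\cdot\vec W_2\rangle,\nonumber\\
X^{ij}=\langle k_1^ik_3^j\,\omega_2/\omega_3\rangle,\qquad T^{ij}=\langle k_2^iK_2W_2^j\rangle .
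\end{gather}
The subscripts $\perp$ and $\parallel$ will denote the transverse and longitudinal eigenvalues of the two tensors. Relabeling the momenta gives
\begin{equation}
\langle\vq\cdot\vec R\rangle=\frac53Q^2J-\frac54g^2W,\qquad
\langle k_1^iR^j\rangle=\frac{q^iq^j}{3}\left(J-\frac{9g^2W}{4Q^2}\right)-4X^{ij}+g^2T^{ij}.
\label{RR}
\end{equation}
Only the last term of the current in Eq.~(\ref{mes}) is not a gradient. Its transverse part yields
\begin{equation}
\delta G_A=\frac g{F^4}\left(g^2T_\perp-4X_\perp\right).
\label{dGA}
\end{equation}

For $G_{\pi N}$ the four-pion vertex supplies a factor $s_1$, where $s_i=(q-k_i)^2+M^2$. Including the two-loop pion self energy, we have
\begin{equation}
\delta\!\left(\frac{F_\pi G_{\pi N}}{m_N}\right)=-\frac{gB}{2F^4},\qquad
B=\frac{\langle s_1\,\vq\cdot\vec R\rangle}{Q^2}-\frac{\langle3s_1^2+2s_1s_2\rangle}{Q^2+M^2}.
\label{dGpiN}
\end{equation}
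Terms in which $k_i^2+M^2$ cancels a propagator only add a constant or renormalize the pion mass. We may thus use $s_i=Q^2-2q\cdot k_i$, $s_1+s_2+s_3=Q^2$, and $s_1+M^2=2k_2\cdot k_3$. Then
\begin{equation}
\langle3s_1^2+2s_1s_2\rangle=Q^4J-4\langle s_1s_2\rangle=\left(Q^4+\tfrac83M^2Q^2+4M^4\right)J-16H,
\end{equation}
and Eq.~(\ref{RR}) leads to
\begin{equation}
B=8X_\parallel-\frac53M^2J+g^2\left(\frac W4-2T_\parallel\right)+\frac{16H-\frac73M^4J}{Q^2+M^2}.
\label{B}
\end{equation}
The pole of the last term is absorbed in $M_\pi$.

\subsection{Evaluation of the logarithms}

The ultraviolet poles follow from the short-distance behavior in coordinate space, $x=(x_0,\vec r)$. The pion propagator is $D(x)=MK_1(M|x|)/(4\pi^2|x|)$, and
\begin{equation}
\partial_\mu D=-\frac{x_\mu w}{4\pi^2},\qquad w=\frac2{x^4}-\frac{M^2}{2x^2}+O(M^4\ln M).
\end{equation}
In $X$, $T$, $W$, and $H$ every propagator is differentiated. In any dimension near $d=3$, their short-distance expansions through order $M^2$ are therefore Taylor expansions, free of subdivergences. The integral $J$ enters Eq.~(\ref{B}) only with an explicit factor $M^2$. It follows that the $Q^2$-dependent terms of Eqs.~(\ref{dGA}) and (\ref{B}) have simple poles only, and no double logarithm occurs. The coefficient of $\lambda$ is the coefficient of the logarithmically divergent radial integral at $d=3$.

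The integrals $J$ and $H$ are the four-dimensional Fourier transforms of
\begin{equation}
D^3=\frac{1+\cdots}{(4\pi^2)^3x^6},\qquad
D'^2D''=\frac1{(4\pi^2)^3}\left(\frac{24}{x^{10}}-\frac{14M^2}{x^8}+\cdots\right).
\end{equation}
The angular average of $e^{-iq\cdot x}$ is $\sum_i(-Q^2x^2/4)^i/[i!(i+1)!]$. In units of $\lambda/(4\pi)^4$, the terms we need are
\begin{equation}
J\to-Q^2,\qquad H\to-\frac{Q^6}{48}-\frac7{12}M^2Q^4 .
\label{JH}
\end{equation}

In the other integrals, $1/(i\omega)$ stands for the odd primitive in $x_0$, and $\pi\delta(\omega)$ for its value at $x_0=\infty$. We set $h=\int_0^{x_0}w\,{\rm d}x_0'$ and $h_\infty=h|_{x_0=\infty}$. Up to a common factor $(4\pi^2)^{-3}$, the functions of $\vec r$ to be Fourier transformed are
\begin{equation}
X^{ij}:\ r^ir^j\xi,\qquad
T^{ij}:\ 2r^2\delta^{ij}\alpha-2r^ir^j(2\alpha+\beta),\qquad
\langle K_2\vec W_2\rangle:\ -2i\,r^2\vec r\,\alpha,
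\end{equation}
where
\begin{gather}
\xi=\int{\rm d}x_0\,x_0w^2h,\qquad
\alpha=\int{\rm d}x_0\,(h_\infty^2-h^2)\,w=\tfrac43h_\infty^3,\nonumber\\
\beta=\int{\rm d}x_0\,(h_\infty^2-h^2)\,r\partial_rw=2\int{\rm d}x_0\,hw\,r\partial_rh .
\end{gather}

We substitute $x_0=r\tan\theta$ and write $s=\sin\theta$, $c=\cos\theta$, $p=\theta+sc$, and $y=M^2r^2$. To first order in $y$,
\begin{equation}
w\,{\rm d}x_0=\frac{2c^2-y/2}{r^3}\,{\rm d}\theta,\quad
h=\frac{p-y\theta/2}{r^3},\quad
r\partial_rh=-3h-\frac{2sc^3+y\theta-ysc/2}{r^3}.
\end{equation}
The required integrals over $|\theta|<\pi/2$ follow by partial integration:
\begin{equation}
\int sc^5p=\frac{35\pi}{384},\quad\int sc^3p=\frac{5\pi}{32},\quad
\int sc^5\theta=\frac{5\pi}{96},\quad\int c^2p\,\theta=\frac{\pi^3}{24}-\frac{5\pi}{32}.
\end{equation}
They give
\begin{gather}
r^9\xi=\frac{35\pi}{96}-\frac{5\pi}{12}y,\qquad r^9\alpha=\frac{\pi^3}6-\frac{\pi^3}4y,\nonumber\\
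r^9\beta=-\frac{\pi^3}2-\frac{35\pi}{48}+\left(\frac{7\pi^3}{12}+\frac{35\pi}{24}\right)y .
\end{gather}
Terms of order $y^{3/2}$ produce no logarithm, and those of order $y^2$ produce only $Q^2$-independent ones.

Let $\zeta=Qr$, and let $j_0$ and $j_1$ be the spherical Bessel functions. The angular averages with $e^{-i\vq\cdot\vec r}$ are $j_0(\zeta)$ for $\delta^{ij}$ and $-i\hat q\,j_1(\zeta)$ for $\hat r$. For $\hat r^i\hat r^j$ they are $j_1(\zeta)/\zeta$ (transverse) and $j_1'(\zeta)$ (longitudinal). Replacing $\int{\rm d}r/r$ by $\lambda$, we obtain Table~\ref{tab}.

\begin{table}[t]
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|c|c|c|c|c}
&$X_\perp$&$X_\parallel$&$T_\perp$&$T_\parallel$&$W$\\\hline
$Q^4$&$\frac1{144}$&$\frac5{144}$&$\frac1{36}+\frac{16\pi^2}{315}$&$\frac5{36}+\frac{8\pi^2}{105}$&$\frac{8\pi^2}{45}$\\
$M^2Q^2$&$\frac29$&$\frac23$&$\frac{14}9+\frac{64\pi^2}{45}$&$\frac{14}3+\frac{8\pi^2}5$&$\frac{8\pi^2}3$
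\end{tabular}
\caption{\label{tab}Coefficients of $\lambda/(4\pi)^4$ in the three-pion integrals.}
\end{center}
\end{table}

Inserting the table into Eq.~(\ref{dGA}) gives Eq.~(\ref{a}). By Eq.~(\ref{JH}), the last term of Eq.~(\ref{B}) contributes $-Q^4/3-9M^2Q^2$. Altogether
\begin{equation}
B\to-\frac{Q^4}{18}\left[1+g^2\left(5+\frac{68\pi^2}{35}\right)\right]
-M^2Q^2\left[2+g^2\left(\frac{28}3+\frac{38\pi^2}{15}\right)\right].
\end{equation}
Equation~(\ref{dGpiN}) and the one-loop recoil term then give Eq.~(\ref{b}).

The coefficients $a_2$ and $b_2$ provide a check. In the chiral limit they imply
\begin{equation}
{\rm Im}\,G_A=\frac{g\,a_2\,t^2}{512\pi^3F^4},\qquad
\frac{{\rm Im}\,G_{\pi N}}{G_{\pi N}(0)}=\frac{b_2\,t^2}{512\pi^3F^4}.
\end{equation}
Both agree with Eqs.~(6) and (10) of Ref.~\cite{Kaiser}, which were obtained from three-body phase-space integrals.

\section{Applications}
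\label{appl}

\subsection{Axial radius and Goldberger-Treiman discrepancy}

The slope of Eq.~(\ref{GA}) gives
\begin{equation}
\langle r_A^2\rangle=6\rho_0+\left[g^2\left(\frac{28}3+\frac{128\pi^2}{15}\right)-\frac{16}3\right]
\frac{M_\pi^2}{(4\pi F)^4}\ln\frac{M_\pi}\mu+6\rho_1M_\pi^2+\cdots .
\label{rA}
\end{equation}
According to Eq.~(\ref{pcac}), the discrepancy $\Delta=1-m_Ng_A/(F_\pi g_{\pi N})$ equals $1-G_{\pi N}(0)/G_{\pi N}(-M_\pi^2)$. Since ${\cal D}_{\pi N}(-M_\pi^2)$ is a constant times $M_\pi^4$,
\begin{equation}
\Delta=-\frac{2d_{18}}gM_\pi^2
+\left[\frac{35}{36}+g^2\left(\frac{163}{36}+\frac{382\pi^2}{315}+\frac{8\pi^2F^2}{3m^2}\right)\right]
\frac{M_\pi^4}{(4\pi F)^4}\ln\frac{M_\pi}\mu+CM_\pi^4+\cdots ,
\label{GT}
\end{equation}
where $C$ does not depend on $M_\pi$.

For an estimate we take $g=1.27$, $F=92.4$ MeV, $M_\pi=139.6$ MeV, and $\mu=m=939$ MeV. The logarithm in Eq.~(\ref{rA}) then amounts to $-0.12\ {\rm fm}^2$, about a quarter of the value $0.44\ {\rm fm}^2$ corresponding to an axial mass of 1.026 GeV. The logarithm in Eq.~(\ref{GT}) amounts to $-1.1\%$, compared with $\Delta\approx2\%$ for $g_{\pi N}=13.2$. Both numbers depend on $\mu$, and the analytic terms compensate this dependence. The associated curvature in $M_\pi^2$ is scale independent and is relevant to lattice extrapolations.

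\subsection{Pion-nucleon coupling constant through four loops}

In Ref.~\cite{BV} the highest odd-power logarithms of $m_N$ are written as $(\pi M^3/\Lambda^2)\sum_{j\ge1}\kappa_jL^{j-1}$. Table 1 of that work gives
\begin{align}
\kappa_1&=-\tfrac32g^2,\qquad\kappa_2=\tfrac38g^2(3-16g^2),\qquad
\kappa_3=g^2\left(-18g^4+\tfrac{35}4g^2-\tfrac{443}{64}\right),\nonumber\\
\kappa_4&=\tfrac13g^2\left(-116g^6+\tfrac{2537}{20}g^4-\tfrac{3569}{24}g^2+\tfrac{55609}{1280}\right),\\
\kappa_5&=\tfrac12g^2\left(-95g^8+\tfrac{5187407}{20160}g^6-\tfrac{449039}{945}g^4
+\tfrac{16733923}{60480}g^2-\tfrac{298785521}{1935360}\right).\nonumber
\end{align}
The leading logarithms of the pion mass are \cite{BijCar}
\begin{equation}
M_\pi^2=M^2\left(1-\tfrac12L+\tfrac{17}8L^2-\tfrac{103}{24}L^3+\tfrac{24367}{1152}L^4+\cdots\right).
\end{equation}
Equation~(\ref{main}) shows that, for the leading logarithms at every order,
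\begin{equation}
\left(\frac{Fg_{\pi N}}{mg}\right)^2=\frac{M^3}{M_\pi^3}\sum_{j\ge0}\frac{\kappa_{j+1}}{\kappa_1}L^j
\equiv1+\sum_{j\ge1}\phi_jL^j .
\label{LL}
\end{equation}
Multiplying out the series, we find
\begin{align}
\phi_1&=4g^2,\qquad\phi_2=12g^4-\tfrac{17}6g^2+\tfrac43,\nonumber\\
\phi_3&=\tfrac{232}9g^6-\tfrac{1727}{90}g^4+\tfrac{961}{54}g^2-\tfrac{257}{180},\label{phi}\\
\phi_4&=\tfrac{95}3g^8-\tfrac{4018127}{60480}g^6+\tfrac{593221}{5670}g^4
-\tfrac{1845157}{45360}g^2+\tfrac{2010811}{181440}.\nonumber
\end{align}
The numerical input for $\phi_3$ and $\phi_4$ is that of Refs.~\cite{BV,BijCar}. What Eq.~(\ref{main}) adds is their identification as the three- and four-loop logarithms of $g_{\pi N}$.

\subsection{Comparison with the two-loop axial coupling}

Equation~(\ref{GT}) contains no double logarithm. Through two loops, $g_A$ must therefore have the same leading logarithms as $F_\pi g_{\pi N}/m_N$. With $F_\pi/F=1+L-\frac54L^2+\cdots$ \cite{BijCar}, Eq.~(\ref{phi}) predicts
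\begin{equation}
\frac{g_A}g=1+(1+2g^2)L+\left(4g^4+\frac7{12}g^2-\frac7{12}\right)L^2+\cdots .
\end{equation}
The coefficient of $M^4\ln^2(M/\mu)/\Lambda^4$ in $g_A$ is thus $16g^5-\frac73g(1-g^2)$. This is exactly Eq.~(30) of Ref.~\cite{BGGM}, obtained there from a direct two-loop calculation. The agreement connects the three-loop mass coefficient $\kappa_3$ with an independent result, and it tests Eqs.~(\ref{main}) and (\ref{GT}) together.

Conversely, we may insert $f=g_A/[F_\pi(1-\Delta)]$ into Eq.~(\ref{main}). Equation~(\ref{GT}) and the two-loop expansions of $g_A$, $F_\pi$, and $M_\pi$ then determine the coefficient of $M^7\ln M$ in $m_N$ without a three-loop calculation.

\section{Conclusion}

At every odd order in the pion mass, the two highest powers of the logarithm in the nucleon mass arise from the renormalization of the parameters of a single pion loop. The large term $k_5M^5\ln M$ discussed in Ref.~\cite{Scherer} is the first correction in this infinite series. With physical parameters, the remainder starts at order $M^7$ without a logarithm. The axial form factors are now known at ${\cal O}(q^5)$ up to four fifth-order constants, and the leading non-analytic terms of $\langle r_A^2\rangle$ and $\Delta$ depend only on $g$, $F$, and $m$.

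Some questions remain open. Equation~(\ref{main}) relates observables and does not sum the logarithms of $g_{\pi N}$ in closed form. It says nothing about the third-highest logarithm, where three-pion graphs enter. We have established the equality of the leading logarithms of $g_A$ and $F_\pi g_{\pi N}/m_N$ only through two loops. Finally, the effect of an explicit $\Delta(1232)$ on the new two-loop terms has not been considered.

\end{document}
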